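\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\frob}{Fr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\Gal}{Gal}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

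\begin{document}

\title{Homological stability, prime ideals and zeta functions of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost all curves of genus $g$ over $\Ff_q$, and almost all hyperelliptic ones, have an irreducible zeta numerator, an absolutely simple Jacobian and linearly independent zeros, as soon as $q$ exceeds a fixed power of $g$. The power of $q$ saved is independent of the genus. The large sieve for Frobenius requires $\log q$ to be larger than $g^2$, and saves a power of order $1/g^2$.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{chavdarov}, N. Chavdarov shows that in a family of curves of genus $g$ with large monodromy, the numerator of the zeta function is almost always irreducible, with maximal Galois group, when the size $q$ of the base field tends to infinity. E. Kowalski~\cite{kow1} made this quantitative with his large sieve for Frobenius. For certain hyperelliptic families he bounds the proportion of exceptions by
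\[
O\bigl(q^{-1/(4g^2+3g+5)}\log q\bigr),
\]
and in~\cite{kow2} he obtains the linear independence of the zeros with a saving of the same type. He points out two shortcomings of this bound. It says nothing unless $\log q$ is larger than $g^2$. And its exponent decays with the degree, unlike the exponent in Gallagher's theorem~\cite{gallagher} on integer polynomials, which served as his model.

We address both for the family of all curves of genus $g$, in every characteristic, and for the family of all curves $y^2=f(x)$ with $\deg f=2g+1$, in odd characteristic. Outside a proportion
\begin{equation}\label{eq-intro}
O(g^9q^{-\gamma}),\qquad \gamma>0\text{ an absolute constant},
\end{equation}
of the curves, the numerator is irreducible, its Galois group has index at most $4$ in the largest possible group, the Jacobian is absolutely simple, and the zeros are linearly independent. The precise statements are Theorems~\ref{th-main} and~\ref{th-li}. Thus the field need only have polynomial size in $g$. This is the range in which the distribution of the number of points of a random curve of genus $g$ is known~\cite{aekwz}. We do not reach the case of fixed $q$, where results such as~\cite{els,kps} concern vanishing at a prescribed point.

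The sieve looks at the complete factorization of the numerator modulo a prime $\ell$, through covers of the parameter space of degree about $\ell^{2g^2}$. We look only at roots modulo $\ell$. By the prime ideal theorem, their average number as $\ell$ varies counts the irreducible factors. This idea, and its extension to multiple transitivity, is due to Breuillard and Varj\'u~\cite{bv} for random polynomials; Eberhard~\cite{eberhard} applied it to random matrices. The covers that count roots still have degree about $\ell^{2g}$. The point is that their $d$-th Betti numbers are at most $(g\ell)^{O(d)}$, which allows $\ell$ to be a fixed power of $q$. For the family of all curves we derive this from a stability theorem of Putman~\cite{putman}. For hyperelliptic curves we give a version of the argument of Ellenberg, Venkatesh and Westerland~\cite{evw} with constants independent of $\ell$.

Breuillard and Varj\'u assume the Generalized Riemann Hypothesis. We need only a zero-free strip of fixed width for Dedekind zeta functions. Following the work of OpenAI~\cite{openai}, such a strip was established in the recent preprints of Liu~\cite{liu} and of Cureton and Thorner~\cite{ct}. We quote it as Theorem~\ref{th-strip}, and use it only in Lemma~\ref{lm-orbit}. Without those preprints, the results of Section~\ref{sec-zeta} would be conditional on that statement, which is much weaker than the Riemann Hypothesis.

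\medskip
The paper is arranged as follows. Sections~\ref{sec-prelim} and~\ref{sec-equi} describe the families and state an equidistribution estimate for lines stable under Frobenius. Section~\ref{sec-betti} bounds the Betti numbers, and Section~\ref{sec-proof-equi} deduces the estimate. The theorems on zeta functions are stated in Section~\ref{sec-zeta}, which can be read right after Section~\ref{sec-prelim}. They are proved in the last three sections.

\medskip
\textbf{Background references.} For the passage from homological stability to point counts, see the introduction of~\cite{evw}. For the analytic theory of Dedekind zeta functions we refer to~\cite{lo}.

\medskip
\textbf{Notation.} All implied constants in $\ll$ and $O(\cdot)$ are absolute. The letter $\ell$ denotes a prime. For a finite set $X$, we write $|X|$ for its cardinality, $\Qq[X]$ for the vector space with basis $X$, and $X^{\sigma}$ for the fixed points of a permutation $\sigma$. Curves are smooth, projective and geometrically connected.

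\section{Preliminaries}\label{sec-prelim}

Let $g\geq 2$, and let $q$ be a power of a prime $p$. We consider two probability spaces $\mathcal{F}$ of curves of genus $g$ over $\Ff_q$.

\quad (M) All isomorphism classes of curves $C$, with weights proportional to $1/|\Aut C|$.

\quad (H) For $q$ odd, the curves $y^2=f(x)$, where $f\in\Ff_q[x]$ is uniformly distributed among monic squarefree polynomials of degree $2g+1$.

To each we attach a parameter space $U$. In case (M), it is the smooth Deligne--Mumford stack over $\Zz$ classifying triples $(C,x,v)$, where $x\in C$ and $v$ is a non-zero tangent vector at $x$. In case (H), it is the scheme over $\Zz[1/2]$ of monic squarefree polynomials of degree $2g+1$. In both cases $U(\Cc)$ is a classifying space for a group $\Gamma$. This is respectively the mapping class group $\Mod_g^1$ of a surface $\Sigma_g^1$ with one boundary component, and the braid group $B_{2g+1}$.

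Points of $U(\Ff_q)$ are counted with weight the inverse of their number of automorphisms. We write $\Pp_U$ and $\Ee_U$ for the resulting probability and average, and $\Pp_{\mathcal F}$ for the probability on $\mathcal{F}$.

\begin{lemma}\label{lm-transfer}
If $q\geq 16g^2$, then $\Pp_{\mathcal F}(S)\leq 4\,\Pp_U(C\in S)$ for any set $S\subset\mathcal{F}$.
\end{lemma}

\begin{proof}
In case (H) the two probabilities agree. In case (M), the points of $U(\Ff_q)$ above $C$ have total weight $(q-1)|C(\Ff_q)|/|\Aut C|$, and $q/2\leq |C(\Ff_q)|\leq 2q$ by the Weil bound.
\end{proof}

Let $\ell\neq p$ be odd. The groups $V=H^1(\overline{C},\Ff_{\ell})$ form a lisse sheaf of rank $2g$ on $U[1/\ell]$, with the alternating cup-product pairing. For $C/\Ff_q$, the geometric Frobenius $\frob$ acts on $V$ and multiplies the pairing by $q$. Over $\Cc$, the monodromy map $\Gamma\to Sp(V)$ is onto. This is classical in case (M). In case (H) it follows from A'Campo's theorem~\cite{acampo} that the image of $B_{2g+1}$ in $Sp(2g,\Zz)$ contains the principal congruence subgroup of level $2$.

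\begin{definition}
For $1\leq k\leq g$, let $\Omega_k(V)$ be the set of $k$-tuples of linearly independent and pairwise orthogonal vectors of $V$. Let $X_k(V)$ be the set of $k$-tuples of lines spanned by such tuples. For $C/\Ff_q$, put
\[
n_k(C,\ell)=|X_k(V)^{\frob}|.
\]
\end{definition}

In particular, $n_1(C,\ell)$ is the number of lines of $V$ stable under Frobenius. By Witt's theorem, $\Gamma$ acts transitively on $\Omega_k(V)$ and on $X_k(V)$.

\section{An equidistribution estimate for stable lines}\label{sec-equi}

The following estimate takes the place of the large sieve inequality.

\begin{theorem}\label{th-equi}
In either case \emph{(M)} or \emph{(H)}, let $1\leq k\leq\min(g,6)$, let $\ell\neq p$ be an odd prime, and put $\beta=(12g\ell)^{264}$. If $4\beta\leq\sqrt q$, then
\[
\bigl|\Ee_U\, n_k(C,\ell)-1\bigr|\leq \frac{4\beta}{\sqrt q}.
\]
\end{theorem}

\begin{remark}
(1) The main term comes from the transitivity of the monodromy. What matters is that the exponent of $\ell$ in the error term does not depend on $g$. Bounding the sum of all Betti numbers by means of the degree of the cover would give a power of $\ell$ of order at least $g$.

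(2) The restriction $k\leq 6$ only serves to fix the constants. We have made no attempt to optimize them, here or later.
\end{remark}

\section{Estimates for Betti numbers}\label{sec-betti}

This section is purely topological. Its goal is the following bound.

\begin{proposition}\label{pr-betti}
Let $\ell$ be an odd prime and $1\leq k\leq\min(g,6)$. For $\Gamma=\Mod_g^1$ or $\Gamma=B_{2g+1}$, and all $d\geq 0$, we have
\[
\dim H_d(\Gamma,\Qq[X_k(V)])\leq (12g\ell)^{264d}.
\]
\end{proposition}

For $d=0$ this is transitivity, so we assume $d\geq 1$. The equivariant surjection $\Omega_k(V)\to X_k(V)$ makes $\Qq[X_k(V)]$ a direct summand of $\Qq[\Omega_k(V)]$. It is therefore enough to bound
\[
b_d=\dim H_d(\Gamma,\Qq[\Omega_k(V)]).
\]

We begin with mapping class groups. For a homomorphism $\mu\colon H_1(\Sigma_h^1,\Zz)\to A$, let $\mathcal{I}(\Sigma_h^1,\mu)$ be its stabilizer in $\Mod_h^1$. Let $\mu'$ be its extension to $\Sigma_{h+1}^1$ which vanishes on the new handle.

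\begin{proposition}[{Putman~\cite[Th.~A]{putman}}]\label{pr-putman}
If $A$ is an abelian group generated by $k$ elements, the map
\[
H_d(\mathcal{I}(\Sigma_h^1,\mu),\Zz)\to H_d(\mathcal{I}(\Sigma_{h+1}^1,\mu'),\Zz)
\]
is an isomorphism for $h\geq (k+2)d+2k+2$.
\end{proposition}

\begin{lemma}\label{lm-cells}
For $h\geq 1$, the group $\Mod_h^1$ has a classifying space with at most $(12h)^{12h}$ cells.
\end{lemma}

\begin{proof}
Fix a point on the boundary of $\Sigma_h^1$. Consider the isotopy classes of systems of essential arcs based at this point which are otherwise disjoint, pairwise non-isotopic, and cut the surface into discs. Ordered by inclusion, they form a poset with contractible realization (\cite[\S\S1--2]{harer}; see also~\cite{godin}).

The ends of the arcs of a system are linearly ordered. Hence a mapping class preserving a system fixes each arc, and is trivial. So $\Mod_h^1$ acts freely on the realization.

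A system has $m\leq 6h-2$ arcs, and its orbit is determined by the induced matching of the $2m$ ends. There are thus at most $(12h)^{6h}$ orbits of systems. A chain with given largest element is determined by the step at which each arc appears, which leaves at most $(6h)^{6h}$ possibilities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-betti} for $\Mod_g^1$]
For $h\geq k$, let $\mu_h\colon H_1(\Sigma_h^1,\Zz)\to\Ff_{\ell}^k$ be given by the intersection numbers with one non-separating curve on each of the first $k$ handles. Then $\mu_h'=\mu_{h+1}$, and $\mu_g$ is an element of $\Omega_k(V)$. By Shapiro's lemma and Proposition~\ref{pr-putman},
\[
b_d=\dim H_d(\mathcal{I}(\Sigma_h^1,\mu_h),\Qq),\qquad h=\min\bigl(g,(k+2)d+2k+2\bigr).
\]
This subgroup has index at most $\ell^{2kh}$ in $\Mod_h^1$. Since $k\leq 6$, we have $h\leq 22d$, and Lemma~\ref{lm-cells} gives
\[
b_d\leq (12h)^{12h}\ell^{2kh}\leq (12g\ell)^{12h}\leq(12g\ell)^{264d}.\qedhere
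\]
\end{proof}

We turn to braid groups, and recall the setting of~\cite{evw}. Let $H=\Ff_{\ell}^k$, and let $c$ be the conjugacy class of involutions in $H\rtimes\{\pm1\}$. We identify $x\in H$ with the involution $t\mapsto 2x-t$, so that conjugation reads $x^y=2y-x$. The group $B_n$ acts on $c^n$ through the moves $(x,y)\mapsto(y,x^y)$ on adjacent entries. Put
\[
M^{(d)}=\bigoplus_{n\geq0}H_d(B_n,\Qq[c^n]),\qquad R=M^{(0)}.
\]
Concatenation makes $R$ a graded ring and $M^{(d)}$ a graded left $R$-module. The ring $R$ has a basis of braid orbits. It is generated by elements $r(x)$ of degree $1$, for $x\in c$, which satisfy
\begin{equation}\label{eq-rel}
r(x)r(y)=r(y)r(x^y).
\end{equation}
Using~(\ref{eq-rel}) twice, in two ways, we get
\begin{equation}\label{eq-square}
r(y)r(x)^2=r(x)^2r(y)=r(y)r(x^y)^2.
\end{equation}
In particular each $r(x)^2$ is central, and so is $\Theta=\sum_{x\in c}r(x)^2$.

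All modules below are graded in degrees $\geq 0$. Let $s(M)$ be the least $s\geq0$ such that $\Theta\colon M_n\to M_{n+2}$ is bijective for all $n\geq s$, or $\infty$ if there is none.

For odd $n=2g+1$, there are convenient coordinates on $c^n$. Let $E$ be the symplectic $\Ff_{\ell}$-space with basis $e_1,\ldots,e_{2g}$, where $\langle e_i,e_{i+1}\rangle=1$ and $\langle e_i,e_j\rangle=0$ if $|i-j|\neq 1$. To $(x_1,\ldots,x_n)$ we attach
\begin{equation}\label{eq-coord}
\bar x=x_1-x_2+\cdots+x_n\in H,\qquad \mu\in\Hom(E,H),\quad \mu(e_i)=x_{i+1}-x_i.
\end{equation}
Since $\bar x=x_1+\mu(e_2+e_4+\cdots+e_{2g})$, this is a bijection, and the affine span of the $x_i$ is $\bar x+\mu(E)$. The $i$-th move fixes $\bar x$ and composes $\mu$ with the transvection $v\mapsto v+\langle v,e_i\rangle e_i$.

By the Picard--Lefschetz formula, these transvections give the monodromy action of $B_{2g+1}$ on the first homology of the hyperelliptic curve. They therefore generate $Sp(E)$, and $\Hom(E,H)=V^k$. It follows that $\Qq[\Omega_k(V)]$ is a direct summand of $\Qq[c^{2g+1}]$, so that
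\begin{equation}\label{eq-bd}
b_d\leq\dim M^{(d)}_{2g+1}.
\end{equation}

\begin{lemma}\label{lm-ring}
We have $s(R)\leq 2k+3$.
\end{lemma}

\begin{proof}
The affine span of a tuple is invariant under braiding. For an affine subspace $\Lambda\subset H$, let $O_n$ be the set of orbits in $c^n$ with span $\Lambda$.

Let $o\in O_n$, and let $y$ be an entry of a tuple in $o$. This entry can be moved unchanged to the first position. So~(\ref{eq-square}) gives $r(x)^2o=r(x^y)^2o$. The entries of the tuple generate a group which is transitive on $\Lambda$, because $\ell$ is odd. Hence the map
\[
\theta\colon O_n\to O_{n+2},\qquad \theta(o)=r(x)^2o,
\]
is the same for all $x\in\Lambda$. Therefore $\Theta o$ is the sum of $|\Lambda|\theta(o)$ and of orbits with strictly larger span. It suffices to show that $\theta$ is bijective for $n\geq 2k+3$.

Consider a tuple of odd length $2g+1\geq 2k+3$. In the coordinates~(\ref{eq-coord}), the kernel of $\mu$ has dimension at least $2g-k>g$. So it contains a hyperbolic pair, which an element of $Sp(E)$ carries to $(e_1,e_2)$. The tuple is thus equivalent to one with $x_1=x_2=x_3$. The same holds for even length $\geq 2k+4$, by leaving the last entry alone. Deleting $x_1$ and $x_2$ does not change the span, so $\theta$ is onto for all $n\geq 2k+1$.

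For $x\in\Lambda$, it follows that $r(x)\colon O_n\to O_{n+1}$ is onto for $n\geq 2k+2$. Thus $|O_n|$ is non-increasing in this range. On the other hand, let $n\geq 2k+1$ be odd and $j=\dim\Lambda$. By Witt's theorem, an element of $O_n$ is determined by $\bar x\in\Lambda$ and by the alternating form that $\mu$ induces on the dual of $\mu(E)$, and every such pair occurs. So $|O_n|=\ell^{j}\ell^{j(j-1)/2}$. Hence $|O_n|$ is constant for all $n\geq 2k+3$, and $\theta$ is bijective there.
\end{proof}

For a left $R$-module $M$, the complex $K(M)$ of~\cite[\S4]{evw} has $i$-th term $\Qq[c^i]\otimes M_{n-i}$ in degree $n$, and differential
\[
\partial(x_1,\ldots,x_i;m)=\sum_{j=1}^i(-1)^{j-1}(x_1,\ldots,\widehat{x_j},\ldots,x_i;\,r(u_j)m),\qquad u_j=x_j^{\,x_{j+1}\cdots x_i}.
\]
The functor $K$ is exact, and $H_0(K(M))=M/R_{>0}M$. Let $h_i(M)$ be the supremum of the degrees in which $H_i(K(M))$ is non-zero. We use two results of Ellenberg, Venkatesh and Westerland.

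\begin{proposition}[{\cite[Pr.~2.5, Pr.~5.1]{evw}}]\label{pr-evw}
\emph{(1)} We have $\dim M^{(d)}_n\leq(4\ell^k)^n$.

\emph{(2)} For each $n$ there is a first quadrant homological spectral sequence with
\[
E^2_{i,d}=H_i(K(M^{(d)}))_n,\qquad E^{\infty}_{i,d}=0\quad\text{for } i+d\leq n-3.
\]
\end{proposition}

Part (2) is the augmented form of the spectral sequence for the action of $B_n$ on the arc complex. The next lemma is a form of~\cite[Th.~4.2]{evw} in which the constants are visible.

\begin{lemma}\label{lm-reg}
Let $a=2k+3$. For every left $R$-module $M$, we have
\[
h_i(M)\leq s(M)+i,\qquad s(M)\leq\max(h_0(M),h_1(M),0)+a.
\]
\end{lemma}

\begin{proof}
Since $\Theta$ is central, it acts on the complex $K(M)$. We claim that this action is null-homotopic. With $w=x_1\cdots x_i$, put
\[
S(x_1,\ldots,x_i;m)=\sum_{t\in c}(t,x_1,\ldots,x_i;\,r(t^w)m).
\]
In $\partial S$, the terms which omit $t$ add up to $(x_1,\ldots,x_i;\Theta m)$. Let $w_j$ be the product $w$ with $x_j$ omitted, so that $w=w_ju_j$. The term which omits $x_j$ has last component $r(u_j)r(t^w)m$ in $\partial S$. The corresponding term of $S\partial$ has the opposite sign and last component $r(t^{w_j})r(u_j)m$. These cancel by~(\ref{eq-rel}), so $\partial S+S\partial=\Theta$.

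If $n>s(M)+i$, then $\Theta$ is bijective from degree $n$ to degree $n+2$ on the terms of index $i-1$, $i$ and $i+1$. It is then both injective and zero on $H_i(K(M))_n$. This proves the first inequality.

Now let $h=\max(h_0(M),h_1(M),0)$, which we may assume finite. There is a surjection $F_0\to M$ with $F_0$ free on generators of degree $\leq h$. Let $N$ be its kernel. The exact sequence
\[
H_1(K(M))\to H_0(K(N))\to H_0(K(F_0))
\]
shows that $N$ is also generated in degrees $\leq h$. So $M$ is the cokernel of a map $F_1\to F_0$ between free modules generated in degrees $\leq h$. By Lemma~\ref{lm-ring}, $\Theta$ is bijective on both in degrees $\geq h+a$. The same then holds for $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-betti} for $B_{2g+1}$]
We show by induction on $d$ that
\begin{equation}\label{eq-stable}
s(M^{(d)})\leq(a+3)d+a.
\end{equation}
The case $d=0$ is Lemma~\ref{lm-ring}. Let $d\geq1$, $i\in\{0,1\}$ and $n>(a+3)d$. Then $i+d\leq n-3$, so $E^{\infty}_{i,d}=0$. From the second page on, no differential leaves the position $(i,d)$. Those arriving there start from the positions $(i+d-j+1,j)$ with $0\leq j<d$. By Lemma~\ref{lm-reg} and induction,
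\[
h_{i+d-j+1}(M^{(j)})\leq (a+3)j+a+d-j+2\leq(a+3)d<n,
\]
so all these sources vanish. Hence $E^2_{i,d}=0$. This means that $h_0(M^{(d)})$ and $h_1(M^{(d)})$ are at most $(a+3)d$, and Lemma~\ref{lm-reg} gives~(\ref{eq-stable}).

For $d\geq 1$, it follows that $M^{(d)}_{2g+1}\simeq M^{(d)}_m$ for some $m\leq (a+3)d+a+1\leq 34d$. By~(\ref{eq-bd}) and Proposition~\ref{pr-evw}~(1), we get $b_d\leq(4\ell^6)^{34d}\leq(12g\ell)^{264d}$.
\end{proof}

\section{Proof of the equidistribution estimate}\label{sec-proof-equi}

Let $Y\to U[1/\ell]$ be the finite \'etale cover with fibres $X_k(V)$. With the weighted counts of Section~\ref{sec-prelim}, we have
\begin{equation}\label{eq-ratio}
\Ee_U\,n_k(C,\ell)=\frac{\#Y(\Ff_q)}{\#U(\Ff_q)}.
\end{equation}

The $\Qq_{\ell}$-Betti numbers of $Y$ over $\overline{\Ff}_q$ are those of $Y(\Cc)$. We recall the standard argument. In case (M), $U$ is the complement of two disjoint sections in a projective line bundle over $\mathcal{M}_{g,1}$, and this bundle extends to $\overline{\mathcal{M}}_{g,1}$. So, by~\cite{knudsen}, $U$ is the complement of a relative normal crossings divisor in a smooth proper Deligne--Mumford stack over $\Zz$. In case (H), the space of ordered configurations, which is a Galois cover of $U$, has such a compactification~\cite[\S7]{evw}.

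Since the base has generic characteristic $0$, every finite \'etale cover is tame along the boundary. The extension by zero of the associated sheaf is then locally acyclic over the base (\cite[XIII]{sga1}, \cite[Th.~finitude, Appendice]{sga45}). This statement is \'etale-local, so it applies to stacks. Proper base change and Poincar\'e duality give the comparison. In case (H) one finishes by taking invariants under the symmetric group, as in~\cite[\S7]{evw}.

Let $D$ be the relative dimension of $U$. We have obtained
\[
\dim H_c^{2D-d}(Y_{\overline{\Ff}_q},\Qq_{\ell})=\dim H_d(\Gamma,\Qq[X_k(V)])\leq\beta^d
\]
by Proposition~\ref{pr-betti}. In particular $Y$ is geometrically connected, and the top cohomology group contributes $q^D$ to the trace formula~\cite{behrend}. By Deligne's theorem~\cite{deligne}, the eigenvalues of Frobenius on $H_c^{2D-d}$ have modulus at most $q^{D-d/2}$. Writing $\xi=\beta/\sqrt q\leq1/4$, we get
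\[
\bigl|q^{-D}\#Y(\Ff_q)-1\bigr|\leq\sum_{d\geq1}\xi^d\leq\frac{4\xi}{3}.
\]
The same bound holds for $U$, whose cohomology is a direct summand of that of $Y$. By~(\ref{eq-ratio}), the average differs from $1$ by at most $(8\xi/3)/(2/3)=4\xi$. This proves Theorem~\ref{th-equi}.

\section{Zeta functions of curves of large genus}\label{sec-zeta}

For a curve $C/\Ff_q$ of genus $g$, put
\[
P_C(T)=\det(T-\frob\mid H^1(\overline C,\Qq_{\ell}))=\prod_{j=1}^g(T-\sqrt q\,e^{i\theta_j(C)})(T-\sqrt q\,e^{-i\theta_j(C)})\in\Zz[T],
\]
with $0\leq\theta_j(C)\leq\pi$. The numerator of the zeta function of $C$ is $T^{2g}P_C(1/T)$.

If $P_C$ is irreducible and $g\geq 2$, its roots form $g$ pairs $\{z,q/z\}$. Its Galois group $G_C$ is then a subgroup of the group $W_{2g}=\{\pm1\}^g\rtimes\mathfrak{S}_g$ of permutations respecting the pairs. Let $W'_{2g}$ be the subgroup of index $4$ whose elements make an even number of sign changes and induce an even permutation of the pairs.

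\begin{theorem}\label{th-main}
Let $g\geq2$, let $q$ be a prime power, and let $\mathcal F$ be the family \emph{(M)} or, if $q$ is odd, the family \emph{(H)}. Then
\[
\Pp_{\mathcal F}\bigl(P_C\text{ is reducible, or } G_C\not\supset W'_{2g}\bigr)\ll g^9q^{-\gamma},
\]
where $\gamma=1/17000$ and the implied constant is absolute.
\end{theorem}

The second theorem is the function field form of the linear independence hypothesis for zeros of $L$-functions, for one curve or several. It should be compared with~\cite{kow2}.

\begin{theorem}\label{th-li}
With the same notation, let $C_1,\ldots,C_r$ be chosen independently in $\mathcal F$. With probability $1-O(r^2g^9q^{-\gamma})$, the $rg+1$ numbers
\[
\pi,\qquad \theta_j(C_i)\quad(1\leq i\leq r,\ 1\leq j\leq g)
\]
are linearly independent over $\Qq$.
\end{theorem}

\begin{corollary}\label{cor-simple}
With probability $1-O(g^9q^{-\gamma})$, the Jacobian of $C\in\mathcal F$ is absolutely simple, and its endomorphism algebra over $\overline{\Ff}_q$ is a CM field of degree $2g$. In particular this probability tends to $1$ as $g\to\infty$, uniformly for $q\geq g^{A}$, where $A=10/\gamma$.
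\end{corollary}

\begin{proof}
Suppose that $P_C$ is irreducible and that $\pi,\theta_1(C),\ldots,\theta_g(C)$ are independent. For each $m\geq1$, the $m$-th powers of the roots are distinct and Galois conjugate. So the characteristic polynomial of Frobenius over $\Ff_{q^m}$ is irreducible. The Jacobian is therefore simple over $\Ff_{q^m}$, and by Tate's theorem~\cite{tate} its endomorphism algebra is the field generated by Frobenius.
\end{proof}

We also obtain an exponent independent of $g$, on average, for the one-parameter families of~\cite[Th.~6.2]{kow1}.

\begin{corollary}
Let $q$ be odd. For $f$ monic and squarefree of degree $2g$, let $N(f)$ be the number of $u\in\Ff_q$ with $f(u)\neq0$ such that the curve $y^2=f(x)(x-u)$ is exceptional in Theorem~\ref{th-main}. The average of $N(f)$ over $f$ is $O(g^{10}q^{1-\gamma})$.
\end{corollary}

\begin{proof}
A polynomial of degree $2g+1$ can be written as $f(x)(x-u)$ in at most $2g+1$ ways, and there are $q^{2g}-q^{2g-1}$ choices of $f$.
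\end{proof}

\begin{remark}
In its smaller range, \cite{kow1} obtains $G_C=W_{2g}$. Our proof gives this only for $g\leq6$. For large $g$, the statistics of a bounded number of roots cannot separate the four groups between $W'_{2g}$ and $W_{2g}$. The difference plays no role in Theorem~\ref{th-li} or Corollary~\ref{cor-simple}.
\end{remark}

\section{Preliminaries for the proof of the irreducibility theorem}

We begin with a criterion for a subgroup of $W_{2g}$ to be large. Let $Z$ be the set of $2g$ letters, grouped in pairs, on which $W_{2g}$ acts. Let $A_k\subset Z^k$ be the set of tuples whose entries lie in $k$ distinct pairs.

\begin{lemma}\label{lm-group}
Let $k=\min(g,6)$, and let $G\subset W_{2g}$ be transitive on $A_k$. Then $G\supset W'_{2g}$, and $G=W_{2g}$ if $g\leq6$.
\end{lemma}

\begin{proof}
If $g\leq6$, then $|A_g|=|W_{2g}|$, and the claim is clear. Let $g\geq7$. The image $\overline G$ of $G$ in $\mathfrak S_g$ is $6$-transitive. By the classification of finite simple groups~\cite{cameron}, it contains the alternating group $\mathfrak A_g$. So $N=G\cap\{\pm1\}^g$ is stable under $\mathfrak A_g$.

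Suppose that $|N|\leq2$. Let $G_1\supset N$ be the subgroup of $G$ preserving each of the first six pairs. By transitivity, $G_1$ maps onto $\{\pm1\}^6$. Thus $G_1/N$ has an abelian quotient of order at least $32$. This is impossible, since $G_1/N$ is $\mathfrak A_{g-6}$ or $\mathfrak S_{g-6}$.

Hence $N$ contains a non-constant vector. Its product with its image under a suitable $3$-cycle has exactly two entries $-1$. So $N$ contains the group $N_0$ of all even sign changes. Finally, $G/N_0$ is a subgroup of $W_{2g}/N_0=\{\pm1\}\times\mathfrak S_g$, and its commutator subgroup is $\{1\}\times\mathfrak A_g$. Therefore $G\supset W'_{2g}$.
\end{proof}

Next we state the analytic input.

\begin{theorem}[Liu; Cureton--Thorner]\label{th-strip}
Let $\delta=1/32$. For every number field $K$, the Dedekind zeta function $\zeta_K(s)$ has no zero with $\Reel(s)>1-\delta$.
\end{theorem}

This is~\cite[Th.~1.1]{ct}. It is also contained in~\cite[Th.~17.1]{liu}, which gives a wider strip. Any absolute $\delta>0$ would serve below, with $\gamma$ proportional to $\delta$.

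Fix once and for all a smooth function $\varphi\geq0$, supported in $[1,2]$ and with integral $1$. For $L\geq3$, put
\[
w(\ell)=\frac{\log\ell}{L}\,\varphi\Bigl(\frac{\ell}{L}\Bigr).
\]

\begin{lemma}\label{lm-orbit}
Let $F\in\Zz[T]$ be monic and squarefree of degree $\leq4g$, with all roots of modulus $\sqrt q$. Let $O$ be a Galois orbit of $k$-tuples of roots of $F$, where $k\leq6$. Then
\[
\sum_{\ell\nmid q\disc F}w(\ell)\,|O^{\sigma_{\ell}}|=1+O\bigl(g^8L^{-\delta}\log q\bigr),
\]
where $\sigma_{\ell}$ is a Frobenius element at $\ell$ in the splitting field of $F$. Moreover $\sum_{\ell}w(\ell)=1+O(L^{-\delta})$.
\end{lemma}

\begin{proof}
Let $K$ be a number field of degree $n$ and discriminant $D_K$. Let $\tilde\varphi$ be the Mellin transform of $\varphi$; it is entire and decays rapidly in vertical strips. We integrate $-(\zeta_K'/\zeta_K)(s)\tilde\varphi(s)L^s$ and move the contour to $\Reel(s)=-1/2$. The number of non-trivial zeros with imaginary part in $[t,t+1]$, and the size of $\zeta_K'/\zeta_K$ at $-1/2+it$, are both $O(\log|D_K|+n\log(|t|+2))$; see~\cite[\S\S5--6]{lo}. The zero at $s=0$ has order at most $n$. So Theorem~\ref{th-strip} gives
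\[
\sum_{\mathfrak a}\Lambda_K(\mathfrak a)\varphi\Bigl(\frac{N\mathfrak a}{L}\Bigr)=L+O\bigl(L^{1-\delta}(\log|D_K|+n)\bigr).
\]
Ideals whose norm is not prime contribute $O(n\sqrt L)$. If $\nu_K(\ell)$ is the number of prime ideals of norm $\ell$, we obtain
\begin{equation}\label{eq-pnt}
\sum_{\ell}w(\ell)\nu_K(\ell)=1+O\bigl(L^{-\delta}(\log|D_K|+n)\bigr).
\end{equation}
The case $K=\Qq$ is the last assertion.

Now take $K=\Qq(z_1,\ldots,z_k)$ with $(z_1,\ldots,z_k)\in O$. Its degree is $n=|O|\leq(4g)^6$. Adjoining the $z_i$ one at a time, we see that the different of $K$ divides $\prod_iF'(z_i)$. All conjugates of $F'(z_i)$ have modulus at most $(2\sqrt q)^{4g}$. Hence $\log|D_K|\ll g^7\log q$, and similarly $\log|q\disc F|\ll g^2\log q$.

For $\ell\nmid q\disc F$, we have $\nu_K(\ell)=|O^{\sigma_{\ell}}|$. The remaining primes contribute to~(\ref{eq-pnt}) at most
\[
O\bigl(nL^{-1}\log|q\disc F|\bigr)=O(g^8L^{-1}\log q).\qedhere
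\]
\end{proof}

The last lemma relates roots modulo $\ell$ to stable lines. Let $Z_C$ be the set of distinct roots of $P_C$, and let $m(z)$ be the multiplicity of $z\in Z_C$. When $P_C$ is irreducible, we take $Z=Z_C$ in the definition of $A_k$.

\begin{lemma}\label{lm-lines}
Let $F$ be the monic squarefree polynomial with set of roots $Z_C$, and let $\ell\nmid 2q\disc F$.

\emph{(1)} We have $n_1(C,\ell)\geq\sum_{z\in Z_C^{\sigma_{\ell}}}m(z)$.

\emph{(2)} If $P_C$ is irreducible, then $n_k(C,\ell)\geq|A_k^{\sigma_{\ell}}|$ for $1\leq k\leq g$.
\end{lemma}

\begin{proof}
Consider the reduction $z\mapsto\bar z$ modulo the prime above $\ell$ which defines $\sigma_{\ell}$. It is injective on $Z_C$, and $\sigma_{\ell}$ fixes $z$ if and only if $\bar z\in\Ff_{\ell}$.

Frobenius acts semisimply on $H^1(\overline C,\Qq_{\ell})$ (see~\cite{tate}). So $F(\frob)=0$ on $H^1(\overline C,\Zz_{\ell})$, and hence on $V$. As $F$ is separable modulo $\ell$, Frobenius is semisimple on $V$. For $z$ fixed by $\sigma_{\ell}$, the eigenspace of $\bar z$ therefore has dimension $m(z)$, and contains at least $m(z)$ lines. This proves (1).

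For (2), let $(z_1,\ldots,z_k)\in A_k^{\sigma_{\ell}}$, and let $v_i\in V$ be an eigenvector for $\bar z_i$. The $v_i$ are linearly independent. For $i\neq j$, the roots $z_i$ and $q/z_j$ are distinct, so $\bar z_i\bar z_j\neq q$ in $\Ff_{\ell}$. From
\[
q\langle v_i,v_j\rangle=\langle\frob v_i,\frob v_j\rangle=\bar z_i\bar z_j\langle v_i,v_j\rangle
\]
we get $\langle v_i,v_j\rangle=0$. The lines spanned by the $v_i$ thus form an element of $X_k(V)^{\frob}$, and this element determines $(z_1,\ldots,z_k)$.
\end{proof}

\section{Proof of the irreducibility theorem}\label{sec-proof-main}

Put $\eps=g^9q^{-\gamma}$. We may assume that $\eps$ is smaller than any given absolute constant. Choose
\[
L=\frac{q^{1/530}}{24g}.
\]
Since $\eps\leq1$, we have $q^{1/530}\geq g^{288}$. So $L\geq3$ and $q\geq16g^2$. By Lemma~\ref{lm-transfer}, it is enough to work with $\Pp_U$.

For $\ell\leq2L$ we have $(12g\ell)^{264}q^{-1/2}\leq q^{-1/530}\leq1/4$. Theorem~\ref{th-equi} therefore applies to every $\ell\neq p$ with $w(\ell)\neq0$, and gives
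\begin{equation}\label{eq-mean}
\Ee_U\,n_k(C,\ell)=1+O(\eps)\qquad(1\leq k\leq\min(g,6)).
\end{equation}
Moreover
\[
g^8L^{-\delta}\log q\ll g^9q^{-1/16960}\log q\ll\eps.
\]
So there is an absolute constant $\kappa$ such that every orbit sum in Lemma~\ref{lm-orbit} is at least $1-\kappa\eps$. We may assume that $\kappa\eps\leq1/2$.

Define
\[
S_k(C)=\sum_{\ell\neq p}w(\ell)\,n_k(C,\ell)\geq0.
\]
By~(\ref{eq-mean}) and the last part of Lemma~\ref{lm-orbit},
\begin{equation}\label{eq-upper}
\Ee_U\,S_k(C)\leq1+O(\eps).
\end{equation}

We first take $k=1$. Let $\omega(C)\geq1$ be the number of irreducible factors of $P_C$, counted with multiplicity. Lemma~\ref{lm-lines}~(1) and Lemma~\ref{lm-orbit}, applied to each Galois orbit in $Z_C$, show that every curve satisfies
\[
S_1(C)\geq(1-\kappa\eps)\,\omega(C).
\]
Comparing with~(\ref{eq-upper}), we find $\Ee_U(\omega(C)-1)\ll\eps$. Hence
\begin{equation}\label{eq-red}
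\Pp_U(P_C\text{ is reducible})\ll\eps.
\end{equation}

Now take $k=\min(g,6)$. Call $C$ \emph{generic} if $P_C$ is irreducible and $G_C$ is transitive on $A_k$. Let $\rho$ be the probability that $P_C$ is irreducible but $C$ is not generic. If $P_C$ is irreducible, Lemma~\ref{lm-lines}~(2) and Lemma~\ref{lm-orbit} show that $S_k(C)$ is at least $1-\kappa\eps$ times the number of orbits of $G_C$ on $A_k$. Therefore
\[
(1-\kappa\eps)\bigl(\Pp_U(P_C\text{ is irreducible})+\rho\bigr)\leq\Ee_U\,S_k(C)\leq1+O(\eps).
\]
With~(\ref{eq-red}), this gives $\rho\ll\eps$. By Lemma~\ref{lm-transfer}, we conclude that
\begin{equation}\label{eq-generic}
\Pp_{\mathcal F}(C\text{ is not generic})\ll\eps.
\end{equation}
A generic curve has $G_C\supset W'_{2g}$ by Lemma~\ref{lm-group}, so Theorem~\ref{th-main} is proved.

\section{Proof of the linear independence theorem}

We keep the notation of the previous section. Call two curves $C$ and $C'$ \emph{disjoint} if $\Gal(\overline{\Qq}/\Qq)$ is transitive on $Z_C\times Z_{C'}$. We first show that two independent curves are disjoint with probability $1-O(\eps)$.

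Choose $C$ and $C'$ independently according to $\Pp_U$, and put
\[
S(C,C')=\sum_{\ell\neq p}w(\ell)\,n_1(C,\ell)\,n_1(C',\ell).
\]
By independence and~(\ref{eq-mean}), its average is at most $1+O(\eps)$. Let $F$ be the monic squarefree polynomial with set of roots $Z_C\cup Z_{C'}$. For odd $\ell\nmid q\disc F$, Lemma~\ref{lm-lines}~(1) gives
\[
n_1(C,\ell)\,n_1(C',\ell)\geq|(Z_C\times Z_{C'})^{\sigma_{\ell}}|.
\]
By Lemma~\ref{lm-orbit}, $S(C,C')$ is at least $1-\kappa\eps$ times the number of Galois orbits on $Z_C\times Z_{C'}$. So this number exceeds $1$ with probability $O(\eps)$. By Lemma~\ref{lm-transfer}, the same holds in $\mathcal F\times\mathcal F$.

Together with~(\ref{eq-generic}), this shows that $C_1,\ldots,C_r$ are generic and pairwise disjoint with probability $1-O(r^2\eps)$. We now prove that their angles are then independent. As in~\cite{kow2}, we view the relations as a Galois module.

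Let $K$ be the splitting field of $\prod_iP_{C_i}$, and let $G=\Gal(K/\Qq)$. Let $M_i$ be the quotient of $\Qq[Z_{C_i}]$ by the relations $[z]+[q/z]=0$. It has dimension $g$. Consider the $G$-linear map
\[
\psi\colon M_1\oplus\cdots\oplus M_r\to K^{\times}\otimes\Qq,\qquad[z]\mapsto(z^2/q)\otimes1.
\]
Since $z^2/q=e^{2i\theta}$ for $z=\sqrt q\,e^{i\theta}$, the independence we want is the injectivity of $\psi$.

A $G$-linear map $M_i\to M_j$ is given by a $G$-invariant function on $Z_{C_i}\times Z_{C_j}$ which changes sign when either variable $z$ is replaced by $q/z$. If $i\neq j$, such a function is constant by disjointness, hence zero. Suppose that $i=j$. Since $g\geq2$, genericity implies that $G$ is transitive on $A_2$. So the function is constant on $A_2$, hence zero there, and it is constant on the diagonal. The map is therefore a scalar.

By Maschke's theorem, the $M_i$ are irreducible and pairwise non-isomorphic. If $\psi$ were not injective, its kernel would thus contain some $M_i$. Every root of $P_{C_i}$ would then be $\sqrt q$ times a root of unity, and $G_{C_i}$ would be abelian. But $G_{C_i}$ is transitive on $A_2$, so it contains an element which fixes one root and moves another. This cannot happen in a transitive abelian group. Hence $\psi$ is injective, and Theorem~\ref{th-li} is proved.

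\end{document}
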